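\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pre}{Pref}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\vv}[1]{\mathbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Lattice-free and equidistributed generators]{Lattice-free and equidistributed pseudorandom number generators based on infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15, 37B10, 65C10}

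\begin{abstract}
Periodic pseudorandom number generators can be interleaved along an infinite word. Balkov\'a, Bucci, De Luca, Hladk\'y and Puzynina showed that the result has no lattice structure if the word has well distributed occurrences (WELLDOC), meaning that the Parikh vectors of the prefixes preceding any given factor take all values modulo every integer. They also showed that Arnoux-Rauzy words have this property. We strengthen both results. First, we give a necessary and sufficient condition on a word for the absence of the lattice structure. It implies that, on every alphabet, the WELLDOC condition is needed for the empty factor only, and it admits many words generated by non-unimodular morphisms. Second, we prove that in every Arnoux-Rauzy word the prefixes preceding a given factor are equidistributed modulo every integer, and indeed in every finite group, with an explicit error term. This determines the limit distribution of the associated generators in all dimensions.
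\end{abstract}

\maketitle

\section*{Introduction}

The tuples of consecutive outputs of a linear congruential generator lie on a sparse family of parallel hyperplanes. This defect is known as the lattice structure. Guimond, Patera and Patera~\cite{GPP} removed it by interleaving two generators along a word that codes a cut-and-project set. Balkov\'a, Bucci, De Luca, Hladk\'y and Puzynina~\cite{BBDHP} then proved that any word with \emph{well distributed occurrences} (WELLDOC) serves the same purpose. On $d$ letters, this property asks that for each factor $w$ and each modulus $m$, the Parikh vectors of the prefixes followed by $w$ fill $\zz_m^d$. They verified it for Sturmian and Arnoux-Rauzy words.

Later work has described which words have the property. Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} expressed it through the groups generated by return words. By the Return Theorem of~\cite{tree}, their approach covers uniformly recurrent dendric words. Puzynina and Schavelev~\cite{PS} characterized the property for words generated by morphisms; in particular, the determinant of the morphism must be $\pm1$. To our knowledge, WELLDOC has remained the most general known condition on a word that excludes the lattice structure, although an example in~\cite{BBDHP} shows that it is not necessary.

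Our first result is an exact condition. A word excludes the lattice structure if and only if certain finite graphs, one for each modulus, are connected (Theorem~\ref{graph}). We deduce that the WELLDOC condition can be dropped for all nonempty factors: it suffices that the Parikh vectors of \emph{all} prefixes fill $\zz_m^d$ for each $m$ (Theorem~\ref{prefixes}). The criterion also takes a simple form when each factor occurs in each residue class of positions (Theorem~\ref{positions}). As an application, the word associated with any nonintegral Parry number larger than $2$ excludes the lattice structure, whatever the determinant of its morphism.

Our second result concerns how often the vectors of $\zz_m^d$ are attained, about which the WELLDOC property says nothing. For every Arnoux-Rauzy word and every factor, we show that they are attained with equal frequencies, and we bound the error explicitly. The same holds with any finite group in place of $\zz_m^d$ (Theorem~\ref{AR}). In dynamical terms, the corresponding skew products are uniquely ergodic. The closest earlier result is due to Berth\'e, Goulet-Ouellet, Nyberg-Brodda, Perrin and Petersen~\cite{BGNPP}, who proved ergodicity of these skew products for dendric shifts generated by primitive substitutions. That class contains only countably many Arnoux-Rauzy shifts. For Sturmian words, the qualitative statement can also be derived from Boshernitzan's criterion~\cite{Bos}, but some Arnoux-Rauzy shifts fail that criterion~\cite{DL}. The case of the trivial group is the known unique ergodicity of Arnoux-Rauzy shifts, see~\cite{DP}. Our proof is elementary and puts no restriction on the directive sequence.

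Section~\ref{lat} reduces the lattice structure to periodicity modulo a prime. Section~\ref{words} contains the exact condition and its consequences. Morphic words are treated in Section~\ref{morphic} and Arnoux-Rauzy words in Section~\ref{ar}. In Section~\ref{stat} we compute the distribution of the resulting generators, and Section~\ref{open} lists some questions.

\section{Lattice Structure of Pseudorandom Number Generators}\label{lat}

We use the definitions of~\cite{BBDHP}, with $\Nn=\{0,1,\dots\}$. A \emph{pseudorandom number generator} (PRNG) is a sequence $Z=(Z_n)_{n\in\Nn}$ of integers whose set of values $M$, called its \emph{output}, is finite. Its \emph{$t$-tuples} are the vectors $\vv z_n=(Z_n,\dots,Z_{n+t-1})$. The union of a family of parallel equidistant hyperplanes is a set
\[
H=\{\vv x\in\mathbb R^t\mid \xi\cdot\vv x\in\alpha+\zz\},\qquad \xi\in\mathbb R^t\setminus\{0\},\quad\alpha\in\mathbb R .
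\]
The generator has the \emph{lattice structure} if, for some $t$, such a set contains all $t$-tuples of $Z$ and does not contain $M^t$.

A constant generator does not have the lattice structure. For a nonconstant one, put $\lambda=\gcd\{A-B\mid A,B\in M\}$. The next proposition is an integer counterpart of the link between the lattice test and linear complexity over finite fields, due to Niederreiter and Winterhof~\cite{NW}.

\begin{proposition}\label{modp}
A nonconstant PRNG $Z$ has the lattice structure if and only if the sequence $((Z_n-Z_0)/\lambda)_{n\in\Nn}$ is eventually periodic modulo some prime.
\end{proposition}

\begin{proof}
An affine change of the values preserves the lattice structure, so we may assume $Z_0=0$ and $\lambda=1$.

Suppose that $H$ contains all $\vv z_n$ but not $M^t$. Then $\xi\notin\zz^t$, since otherwise $\alpha$ would be an integer and $H$ would contain $\zz^t$. The group $\Lambda$ generated by the vectors $\vv z_n-\vv z_0$ satisfies $\xi\cdot\Lambda\subseteq\zz$, so $\Lambda\ne\zz^t$. Hence $\zz^t/\Lambda$ maps onto $\zz_p$ for some prime $p$. This gives a nonzero vector $(c_0,\dots,c_{t-1})\in\zz_p^t$ such that $\sum_ic_iZ_{n+i}\bmod p$ does not depend on $n$. Let $c_j$ be its last nonzero entry. Modulo $p$, the term $Z_{n+j}$ is a fixed function of the $j$ preceding terms, so $Z$ is eventually periodic modulo $p$.

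Conversely, suppose that $q\ge1$ and $Z_{n+q}\equiv Z_n\pmod p$ for all $n\ge n_0$. Take $t=n_0+q+1$ and number the coordinates from $0$. The set defined by $(x_{n_0+q}-x_{n_0})/p\in\zz$ contains all $t$-tuples of $Z$. Since $\lambda=1$, some $A\in M$ is not divisible by $p$, and this set misses $(0,\dots,0,A)\in M^t$.
\end{proof}

In particular, every nonconstant eventually periodic PRNG has the lattice structure.

\section{Combinatorics on Words and Lattice-Free Words}\label{words}

\subsection{Words and Combination of PRNGs}

Throughout, $\Aa=\{0,\dots,d-1\}$ with $d\ge2$, and $u=u_0u_1\cdots$ is an infinite word over $\Aa$ in which every letter occurs infinitely often. A finite word $w$ \emph{occurs at} $n$ if it is a prefix of $u_nu_{n+1}\cdots$, and it is then a \emph{factor} of $u$. The \emph{Parikh vector} of $w$ lists the numbers of occurrences of the letters in $w$. We write $\Pre_nu$ for the prefix of length $n$, and
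\[
\vv v(n)=(v_0(n),\dots,v_{d-1}(n))
\]
for its Parikh vector. Thus $u$ has the \emph{WELLDOC property} if
\begin{equation}\label{welldoc}
\{\vv v(n)\bmod m\mid w\text{ occurs at }n\}=\zz_m^d
\end{equation}
for all factors $w$ and all $m\ge1$.

The \emph{shuffle} of sequences $X^0,\dots,X^{d-1}$ along $u$ is the sequence $Z$ given by
\[
Z_n=X^a_{v_a(n)},\qquad\text{where }a=u_n.
\]
If the $X^a$ are periodic PRNGs, we call $Z$ a \emph{PRNG based on $u$}. Its output is the union of the outputs of the $X^a$.

\begin{definition}
The word $u$ is \emph{lattice-free} if no PRNG based on $u$ has the lattice structure.
\end{definition}

In~\cite{BBDHP} the combined generators share their output and their period. We call the $X^a$ \emph{matched} if they have the same output and the same least period, and we give the exact condition in this setting too.

\subsection{An Exact Condition for Absence of the Lattice Structure}

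\begin{definition}
For $m\ge1$ and $n\in\Nn$, put
\[
E_n=\bigl\{\,n\bmod m,\ (u_n,\,v_{u_n}(n)\bmod m)\,\bigr\}.
\]
The bipartite graph $\Gamma_m(u)$ has vertex set $\zz_m\sqcup(\Aa\times\zz_m)$. Its edges are the pairs that equal $E_n$ for infinitely many $n$. A union of connected components is \emph{splitting} if, for each letter $a$, it contains some but not all of the vertices in $\{a\}\times\zz_m$.
\end{definition}

Each vertex belongs to $E_n$ for infinitely many $n$. So no vertex is isolated, and every component meets both sides of the graph.

\begin{lemma}\label{colour}
Let $z,x^0,\dots,x^{d-1}$ be sequences with period $m$. The colouring $r\mapsto z_r$, $(a,i)\mapsto x^a_i$ is constant on each component of $\Gamma_m(u)$ if and only if the shuffle of the $x^a$ along $u$ agrees with $z$ from some point on.
\end{lemma}

\begin{proof}
The shuffle agrees with $z$ at $n$ exactly when the two vertices of $E_n$ have the same colour. Every edge equals $E_n$ for arbitrarily large $n$. As there are finitely many pairs of vertices, $E_n$ is an edge for all large $n$.
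\end{proof}

\begin{theorem}\label{graph}
\leavevmode
\begin{enumerate}
\item The word $u$ is lattice-free if and only if $\Gamma_m(u)$ is connected for every $m$.
\item Some shuffle of matched generators along $u$ has the lattice structure if and only if some $\Gamma_m(u)$ has a splitting set.
\item For $d=2$, the conditions in \textup{(2)} hold if and only if $u$ is not lattice-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the shuffle $Z$ of periodic generators $X^a$ has the lattice structure. Take $p$ from Proposition~\ref{modp} and put $\pi(A)=(A-Z_0)/\lambda\bmod p$. On the output of $Z$, the map $\pi$ takes the value $0$ and at least one other value. The shuffle of the periodic sequences $\pi(X^a)$ is $\pi(Z)$, which eventually agrees with a periodic sequence. For a common period $m$, Lemma~\ref{colour} gives a nonconstant colouring of $\Gamma_m(u)$ that is constant on components. So the graph is disconnected. If the generators are matched, the vertices of colour $0$ form a splitting set.

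Conversely, let $C$ be a nonempty proper union of components of $\Gamma_m(u)$. Its indicator function defines binary sequences $z,x^0,\dots,x^{d-1}$ of period $m$, and $z$ is nonconstant. The shuffle $y$ of the $x^a$ eventually agrees with $z$, so it has the lattice structure. This proves (1).

Assume that $C$ is splitting. For each $a$, choose one residue class modulo $2m$ on which $x^a$ equals $0$ and one on which it equals $1$. Let $X^a$ be obtained by adding $2$ to $x^a$ on these two classes. Every $X^a$ has output $\{0,1,2,3\}$ and least period $2m$. Their shuffle is congruent to $y$ modulo $2$, so it has the lattice structure by Proposition~\ref{modp}. This proves (2).

For (3), let $d=2$ and assume that $C$ is not splitting. We must find a splitting set for some modulus. After exchanging the letters and complementing $C$ if necessary, $x^0$ is identically zero. Let $s\ge1$ and $s'\ge1$ be the numbers of ones among $m$ consecutive terms of $z$ and of $x^1$, respectively. Let $n_k$ and $i_k$ be the positions of the $k$-th one in $y$ and in $x^1$, respectively. All ones of $y$ come from $x^1$, so $v_1(n_k)=i_k$. For large $k$,
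\[
n_{k+ss'}=n_k+s'm,\qquad i_{k+ss'}=i_k+sm .
\]
Hence a suffix of $u$ is a concatenation of blocks of length $s'm$, each containing $sm$ letters $1$. These blocks have the same Parikh vector, so each of them contains both letters.

Colour all positions of the first block with $0$, all those of the second with $1$, and so on alternately. Colour the earlier positions arbitrarily. This sequence of colours is eventually periodic, and so are its two subsequences along the occurrences of $0$ and of $1$ in $u$. Each of the three takes both values infinitely often. Apply Lemma~\ref{colour} to the periodic sequences with which they eventually agree, for a common period $m'$. The vertices of colour $0$ form a splitting set of $\Gamma_{m'}(u)$.
\end{proof}

\begin{example}
The Thue-Morse word is a concatenation of blocks $01$ and $10$. Two copies of a generator $X$ are therefore shuffled into $X_0X_0X_1X_1\cdots$. This has the lattice structure for every nonconstant periodic $X$, whatever its period.
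\end{example}

\subsection{Well Distributed Prefixes}

\begin{definition}
The word $u$ has \emph{well distributed prefixes} if
\[
\{\vv v(n)\bmod m\mid n\in\Nn\}=\zz_m^d\qquad\text{for every }m\ge1 .
\]
\end{definition}

This is condition~\eqref{welldoc} for the empty factor alone. It implies that each class modulo $m$ is attained infinitely often, because the class splits into $k^d$ classes modulo $km$ for every $k$.

\begin{theorem}\label{prefixes}
Every word with well distributed prefixes is lattice-free.
\end{theorem}

\begin{proof}
Let $z,x^0,\dots,x^{d-1}$ be the binary sequences defined by the indicator function of a component of $\Gamma_m(u)$. By Theorem~\ref{graph}, it suffices to show that this function is constant. Write the partial sums as
\[
\sum_{j<i}x^a_j=\alpha_ai+f_a(i),\qquad\sum_{j<n}z_j=\beta n+g(n),
\]
where $f_a$ and $g$ have period $m$, and $m\alpha_a$ and $m\beta$ are integers. The first $n$ terms of the shuffle consist of the first $v_a(n)$ terms of each $x^a$. By Lemma~\ref{colour}, their sum differs from $\sum_{j<n}z_j$ by a constant $K$ for all large $n$. Since $n=\sum_av_a(n)$, we obtain
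\begin{equation}\label{sum}
\sum_a(\alpha_a-\beta)v_a(n)+\sum_af_a(v_a(n))=g(n)+K
\end{equation}
for all large $n$.

It follows that the integer linear form $L(\vv v)=\sum_am(\alpha_a-\beta)v_a$ takes only finitely many values on the vectors $\vv v(n)$. If $L$ were nonzero, it would map $\zz_p^d$ onto $\zz_p$ for all large primes $p$. By hypothesis it would then take at least $p$ values on these vectors, which is impossible. So $\alpha_a=\beta$ for all $a$.

Each class modulo $m$ contains $\vv v(n)$ for arbitrarily large $n$. Therefore~\eqref{sum} gives
\[
\sum_af_a(v_a)=g\Bigl(\sum_av_a\Bigr)+K\qquad\text{for all }\vv v\in\zz_m^d .
\]
Fix $a\in\Aa$ and $i,r\in\zz_m$. As $d\ge2$, some $\vv v$ has $v_a=i$ and coordinate sum $r$. Increasing $v_a$ by one and subtracting the two identities, we get
\[
f_a(i+1)-f_a(i)=g(r+1)-g(r).
\]
This says that $x^a_i-\alpha_a=z_r-\beta$. Hence $x^a_i=z_r$ for all $a$, $i$ and $r$.
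\end{proof}

\begin{example}
Let $u$ be the image of a ternary WELLDOC word under $0\mapsto00$, $1\mapsto11$, $2\mapsto0101$. Modulo $m$, the prefixes preceding the blocks $0101$ give all of $2\zz_m^2$. The proper prefixes of this block add $(0,0)$, $(1,0)$, $(1,1)$ and $(2,1)$. So $u$ has well distributed prefixes. Modulo $2$, however, the letter $0$ never follows a prefix with vector $(0,1)$, and the letter $1$ never follows one with vector $(1,1)$. Thus~\eqref{welldoc} fails for \emph{every} nonempty factor of this lattice-free word.
\end{example}

\subsection{Well Distributed Positions}

Another way to weaken~\eqref{welldoc} is to keep all factors and record only the lengths of the prefixes.

\begin{definition}
The word $u$ has \emph{well distributed positions} if, for every $m\ge1$, each factor of $u$ occurs at positions in all residue classes modulo $m$.
\end{definition}

As before, each factor then occurs infinitely often in each class. Let $o_a(0)<o_a(1)<\cdots$ be the positions of the letter $a$ in $u$.

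\begin{theorem}\label{positions}
A word with well distributed positions is lattice-free if and only if there is no prime $p$ such that all the sequences $o_0,\dots,o_{d-1}$ are periodic modulo $p$.
\end{theorem}

\begin{proof}
If such a prime exists, the periodic generators $o_a\bmod p$ are shuffled into $(n\bmod p)_{n\in\Nn}$, which has the lattice structure.

Conversely, suppose that some $\Gamma_m(u)$ is disconnected. For each $k$, choose a position $n_k\ge k$ at which $\Pre_ku$ occurs, with $n_k\equiv1\pmod m$. There is $\vv h\in\zz_m^d$ such that $\vv v(n_k)\equiv\vv h$ for infinitely many $k$. Let $\tau$ be the permutation $r\mapsto r+1$, $(a,i)\mapsto(a,i+h_a)$ of the vertices. For these $k$ and all $n<k$ we have $E_{n_k+n}=\tau(E_n)$.

Thus $\tau$ maps the finite set $\{E_n\mid n\in\Nn\}$ injectively into its subset formed by the edges. Consequently every $E_n$ is an edge, and $\tau$ is an automorphism of $\Gamma_m(u)$.

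The partition of $\zz_m$ induced by the components is therefore invariant under translation. So it consists of the residue classes modulo a divisor $q$ of $m$, and $q>1$ because the graph is disconnected. Both $o_a(i)\bmod m$ and $o_a(i+m)\bmod m$ are adjacent to $(a,i\bmod m)$. Hence $o_a(i+m)\equiv o_a(i)$ modulo $q$, and so modulo any prime divisor of $q$.
\end{proof}

\begin{corollary}\label{no11}
A binary word with well distributed positions and without the factor $11$ is lattice-free.
\end{corollary}

\begin{proof}
The differences $o_0(i+1)-o_0(i)$ belong to $\{1,2\}$, so they are determined by their residues modulo any prime. If $o_0$ were periodic modulo a prime, $u$ would be eventually periodic. The letter $1$ would then occur only finitely often in some residue class, a contradiction.
\end{proof}

\begin{example}
Let $u$ be the image of the Fibonacci word under a morphism $\psi$ such that $|\psi(0)|$ and $|\psi(1)|$ are coprime. Since the Fibonacci word has the WELLDOC property, $u$ has well distributed positions.

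For $\psi(0)=00000$ and $\psi(1)=0101$, the word $u$ is lattice-free by Corollary~\ref{no11}. The vectors $(5,0)$ and $(2,2)$ generate a subgroup of index $10$, which contains $10\zz^2$, and the vectors $\vv v(n)$ lie in at most $9$ of its cosets. So the hypothesis of Theorem~\ref{prefixes} is not necessary.

For $\psi(0)=011$ and $\psi(1)=00$, the runs of zeros in $u$ have odd length and the runs of ones have length $2$. Modulo $2$ we get $o_0=(01)^\omega$ and $o_1=(1001)^\omega$. So the exception in Theorem~\ref{positions} does occur.
\end{example}

\section{Morphic Words}\label{morphic}

Let $\varphi$ be a nonerasing morphism of $\Aa^*$ such that $\varphi(0)$ starts with $0$ and has length at least $2$. Let $u$ be its fixed point starting with $0$. The columns of the matrix $\Phi$ are the Parikh vectors of $\varphi(0),\dots,\varphi(d-1)$. Let $P_k$ be the set of Parikh vectors of the words $p$ such that $p0$ is a prefix of $\varphi^k(0)$, and let $P$ be the union of this increasing sequence of sets.

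By~\cite[Theorem~2]{PS}, a recurrent word $u$ of this form has the WELLDOC property if and only if $\det\Phi=\pm1$ and the Parikh vectors of the return words to $0$ generate $\zz^d$. The second condition is equivalent to $P$ generating $\zz^d$. We replace the first one by a condition that is automatic when $\det\Phi=\pm1$. The closure under addition used in the proof adapts an argument of~\cite{PS}.

\begin{theorem}\label{morph}
If $P$ generates $\zz^d$ and $P_1+\Phi\zz^d=\zz^d$, then $u$ has well distributed prefixes. In particular, $u$ is lattice-free.
\end{theorem}

\begin{proof}
If $p0$ is a prefix of $\varphi^j(0)$ and $p'0$ is a prefix of $\varphi^k(0)$, then $\varphi^k(p)p'0$ is a prefix of $\varphi^{j+k}(0)$. Hence
\begin{equation}\label{digits}
\Phi^kP_j+P_k\subseteq P_{j+k}.
\end{equation}
It follows by induction that $P_k+\Phi^k\zz^d=\zz^d$ for all $k\ge1$, because
\[
P_k+\Phi^k\zz^d=P_k+\Phi^kP_1+\Phi^{k+1}\zz^d\subseteq P_{k+1}+\Phi^{k+1}\zz^d .
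\]

From now on we work modulo a fixed $m$. The matrices over $\zz_m$ form a finite monoid, so $F=\Phi^k$ is idempotent for some $k\ge1$. Let $\vv v,\vv v'\in P$, and choose $j\ge1$ with $\vv v'\in P_{jk}$. By~\eqref{digits} we have $F\vv v+\vv v'\in P$, and applying $F$ gives $F\vv v+F\vv v'\in FP$. So $FP$ is a nonempty subset of a finite group that is closed under addition, and hence a subgroup. Since $P$ generates $\zz_m^d$, we get $FP=F\zz_m^d$. Using~\eqref{digits} again,
\[
P\supseteq FP+P_k=\Phi^k\zz_m^d+P_k=\zz_m^d .\qedhere
\]
\end{proof}

The following morphisms include the canonical substitutions~\cite{Fabre} of all nonintegral Parry numbers larger than $2$.

\begin{corollary}
Let $t_1\ge2$, let $0\le t_i\le t_1$ for $2\le i\le d$, and put $\varphi(i-1)=0^{t_i}\,i$ for $1\le i<d$. Assume one of the following:
\begin{enumerate}
\item $\varphi(d-1)=0^{t_d}$, and $D=t_d$ is nonzero;
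\item $\varphi(d-1)=0^{t_d}\,j$ with $1\le j<d$, and $D=|t_d-t_j|$ is nonzero.
\end{enumerate}
Then $u$ is lattice-free. If $D>1$, it does not have the WELLDOC property.
\end{corollary}

\begin{proof}
Let $\vv e_0,\dots,\vv e_{d-1}$ be the standard basis. We have $\Phi\vv e_{i-1}=t_i\vv e_0+\vv e_i$ for $1\le i<d$, and $P_1=\{0,\vv e_0,\dots,(t_1-1)\vv e_0\}$. The group generated by $P$ contains $\vv e_0$, and $\Phi$ maps it into itself by~\eqref{digits}. So it contains every $\vv e_i$.

In $\zz^d/\Phi\zz^d$, the first $d-1$ columns of $\Phi$ give the relations $\vv e_i=-t_i\vv e_0$, and the last one then reads $D\vv e_0=0$. So this group is cyclic of order $D\le t_1$, with generator $\vv e_0$, and Theorem~\ref{morph} applies. Finally $|\det\Phi|=D$, and the last claim follows from~\cite[Theorem~2]{PS}.
\end{proof}

\begin{example}
The simplest case with $D>1$ is $0\mapsto001$, $1\mapsto00$. Theorem~\ref{morph} also applies to the Chacon morphism $0\mapsto0010$, $1\mapsto1$, of determinant $3$. Here $\Phi\zz^2=3\zz\times\zz$ and $P_1=\{(0,0),(1,0),(2,1)\}$.
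\end{example}

\section{Arnoux-Rauzy Words}\label{ar}

We now turn to equidistribution. We average over the blocks of the standard decompositions of an Arnoux-Rauzy word, and show that the spread of these averages shrinks at a rate that does not depend on the lengths of the runs in the directive sequence.

\subsection{Basic Definitions}

Let $\Delta$ be an infinite word in which every letter of $\Aa$ occurs infinitely often. Write
\[
\Delta=a_0^{k_0}a_1^{k_1}a_2^{k_2}\cdots,\qquad k_r\ge1,\quad a_{r+1}\ne a_r .
\]
Let $c$ be the characteristic Arnoux-Rauzy word with directive sequence $\Delta$, that is, the iterated palindromic closure of $\Delta$. An \emph{Arnoux-Rauzy word} directed by $\Delta$ is an infinite word with the same factors as $c$. For $d=2$ these are the Sturmian words.

Let $L_a$ be the morphism $a\mapsto a$, $b\mapsto ab$ for $b\ne a$, and put $\mu_r=L_{a_0}^{k_0}\cdots L_{a_{r-1}}^{k_{r-1}}$. We need just one standard fact~\cite{ArRa,JP}: for every $r$, the word $c$ is the image under $\mu_r$ of an infinite word. So $c$ is a concatenation of the words $W_{r,a}=\mu_r(a)$, which we call the \emph{blocks of level $r$}. Put $s_r=W_{r,a_r}$. Then $W_{0,a}=a$ and
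\begin{equation}\label{blocks}
W_{r+1,a_r}=s_r,\qquad W_{r+1,b}=s_r^{k_r}W_{r,b}\quad(b\ne a_r).
\end{equation}
In particular, $s_r$ is a prefix of every block of level $r+1$, hence of $c$, and $|s_r|\ge r+1$.

\begin{definition}
Cut the sequence $a_0a_1a_2\cdots$, from left to right, into consecutive segments, each as short as possible while containing all letters. We call them \emph{rounds} and number them $0,1,2,\dots$. The number of the round containing the index $r$ is denoted by $T(r)$.
\end{definition}

We have $T(r)\le r$ and $T(r)\to\infty$. A round has at least two terms, so $T(r+3)\le T(r)+2$.

Fix a morphism $\rho$ from $\Aa^*$ onto a finite group $G$ of order $N$, and put
\[
\gamma_r=\rho(s_r),\qquad\delta=\frac1{N+3},\qquad\theta=(1-\delta^{4N})^{1/(3N)}<1 .
\]

\begin{lemma}\label{lengths}
We have $|W_{r,b}|\le2|W_{r,a}|$ whenever $r=0$ or $a\ne a_{r-1}$. In particular, every block of level $r$ has length at most $2|s_r|$.
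\end{lemma}

\begin{proof}
We claim that $|W_{r,b}|\le|W_{r,a}|+|W_{r,a'}|$ for all $b$ and all $a\ne a'$. This is clear for $r=0$. From level $r$ to level $r+1$, the left side grows by at most $k_r|s_r|$. The right side grows by at least as much, since one of $a,a'$ differs from $a_r$. This proves the claim. For $r\ge1$, take $a'=a_{r-1}$ and recall that $W_{r,a'}=s_{r-1}$ is a prefix of $W_{r,a}$. The case $r=0$ of the lemma is trivial.
\end{proof}

\begin{lemma}\label{generate}
The elements $\gamma_j$, with $j$ ranging over any one round, generate $G$.
\end{lemma}

\begin{proof}
By~\eqref{blocks}, the subgroup generated by the images of the blocks of level $r$ does not depend on $r$, so it is $G$. Let $q$ be the first index of the round. Given a letter $a$, let $j$ be the first index in the round with $a_j=a$. Then $s_j=s_{j-1}^{k_{j-1}}\cdots s_q^{k_q}W_{q,a}$. So $\rho(W_{q,a})$ lies in the subgroup generated by $\gamma_q,\dots,\gamma_j$.
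\end{proof}

Call an index $r$ \emph{regular} if $k_r\ge2$ or $|s_r|\le2|W_{r,a_{r+1}}|$.

\begin{lemma}\label{regular}
If $r$ is not regular, then $r\ge1$, $\gamma_{r+1}=\gamma_r\gamma_{r-1}$, and $r+1$ is regular.
\end{lemma}

\begin{proof}
We have $k_r=1$, and Lemma~\ref{lengths} forces $r\ge1$ and $a_{r+1}=a_{r-1}$. Hence $s_{r+1}=s_rs_{r-1}$, and so $|s_{r+1}|\le2|s_r|\le2|W_{r+1,a_{r+2}}|$.
\end{proof}

\subsection{Averages over Blocks}

A \emph{system of averages} is a sequence of functions $x_r\colon G\times\Aa\to\mathbb R$, defined for all $r$ from some level on, such that $x_{r+1}(g,a_r)=x_r(g,a_r)$ and, for $b\ne a_r$,
\begin{equation}\label{average}
x_{r+1}(g,b)=\frac{|s_r|\sum_{i=0}^{k_r-1}x_r(g\gamma_r^i,a_r)+|W_{r,b}|\,x_r(g\gamma_r^{k_r},b)}{k_r|s_r|+|W_{r,b}|}.
\end{equation}
Every value of $x_{r+1}$ is a convex combination of values of $x_r$. So the intervals $[\min x_r,\max x_r]$ are nested; we denote their lengths by $\osc x_r$. Applying one affine map to all values gives another system of averages. By Lemma~\ref{lengths}, each of the $k_r$ terms $x_r(g\gamma_r^i,a_r)$ has weight at least $1/(k_r+2)$ in~\eqref{average}.

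For $S\subseteq G$ and $\eta>0$, we write $\Pp_r(S,\eta)$ for the statement that $x_r(g,a)\ge\eta$ for all $g\in S$ and $a\in\Aa$. We shall enlarge $S$ one element at a time, with no loss in $\eta$ during the steps that leave $S$ invariant. This scheme is borrowed from the convergence theory of consensus algorithms~\cite{Lorenz,Moreau}.

\begin{lemma}\label{steps}
The following hold in a nonnegative system of averages.
\begin{enumerate}
\item We have $x_{r+1}(g,b)\ge\delta x_r(g,a_r)$ for all $g$ and $b$. In particular, $\Pp_r(S,\eta)$ implies $\Pp_{r+1}(S,\delta\eta)$.
\item If $S\gamma_r=S$, then $\Pp_r(S,\eta)$ implies $\Pp_{r+1}(S,\eta)$.
\item If $S\gamma_r\ne S$ and $r$ is regular, then $\Pp_r(S,\eta)$ implies $\Pp_{r+2}(S\cup\{g\},\delta^2\eta)$ for some $g\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $b=a_r$ is clear, so let $b\ne a_r$. There are $J=\lceil k_r/N\rceil\ge1$ multiples $i$ of $N$ in $[0,k_r)$, and they satisfy $\gamma_r^i=1$. Their total weight in~\eqref{average} is at least $J/(JN+2)\ge\delta$.

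(2) For $g\in S$, all group elements in~\eqref{average} belong to $S$.

(3) Here $N\ge2$. The sets $S\gamma_r^{-1}$ and $S$ are distinct and have the same size, so some $g\notin S$ satisfies $g\gamma_r\in S$. Consider~\eqref{average} with $b=a_{r+1}$. If $k_r\ge2$, there are $J=\lceil(k_r-1)/N\rceil\ge1$ indices $i\equiv1\pmod N$ in $[0,k_r)$, of total weight at least $J/(JN+3)\ge\delta$. If $k_r=1$, regularity shows that $x_r(g\gamma_r,b)$ has weight at least $1/3\ge\delta$.

In both cases $x_{r+1}(g,a_{r+1})\ge\delta\eta$. By (1), the same bound holds with any element of $S$ in place of $g$. It remains to apply (1) at level $r+1$.
\end{proof}

\begin{lemma}\label{spread}
In a nonnegative system of averages, suppose that $\Pp_q(S,\eta)$ holds with $\emptyset\ne S\ne G$. Then $\Pp_{q'}(S\cup\{g\},\delta^4\eta)$ holds for some $g\notin S$ and some $q'>q$ with $T(q')\le T(q)+3$.
\end{lemma}

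\begin{proof}
By Lemma~\ref{regular}, some $q_1\in\{q,q+1\}$ is regular, and $\Pp_{q_1}(S,\delta\eta)$ holds by Lemma~\ref{steps}(1). The set $S$ cannot be invariant under right multiplication by all members of a generating set of $G$. So Lemma~\ref{generate}, applied to the round $T(q)+1$, shows that there is a least $j\ge q_1$ with $S\gamma_j\ne S$, and that $T(j)\le T(q)+1$. By Lemma~\ref{steps}(2), $\Pp_j(S,\delta\eta)$ holds.

If $j$ is regular, put $j'=j$. Otherwise put $j'=j+1$. In the latter case $j>q_1$, so $S\gamma_{j-1}=S$, and Lemma~\ref{regular} gives $S\gamma_{j+1}=S\gamma_j\gamma_{j-1}\ne S$.

In both cases $j'$ is regular, $S\gamma_{j'}\ne S$, and $\Pp_{j'}(S,\delta^2\eta)$ holds. Lemma~\ref{steps}(3) gives the claim with $q'=j'+2$, since $T(q')\le T(j+3)\le T(q)+3$.
\end{proof}

\begin{proposition}\label{contract}
In any system of averages, if $T(r')\ge T(r)+3N$, then
\[
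\osc x_{r'}\le(1-\delta^{4N})\osc x_r .
\]
\end{proposition}

\begin{proof}
We may assume $\osc x_r>0$ and discard the levels below $r$. After an affine change, $\min x_r=0$ and $\max x_r=1$. Replacing every value $x$ by $1-x$ if necessary, we also have $x_r(1_G,a_r)\ge1/2$. All values of the system now lie in $[0,1]$, and $\Pp_{r+1}(\{1_G\},\delta/2)$ holds by Lemma~\ref{steps}(1).

After $N-1$ applications of Lemma~\ref{spread}, we reach a level $q$ with $T(q)\le T(r)+3N-2$ and $\min x_q\ge\delta^{4N-3}/2\ge\delta^{4N}$. As $r'>q$, the values of $x_{r'}$ lie in $[\delta^{4N},1]$.
\end{proof}

\subsection{Equidistribution of Occurrences}

For a factor $w$ of $u$, an element $g\in G$ and an interval $I\subset\Nn$, put
\[
\mathcal N(w,g,I)=\#\{j\in I\mid w\text{ occurs at }j\text{ in }u\text{ and }\rho(\Pre_ju)=g\}.
\]

\begin{theorem}\label{AR}
Let $u$ be an Arnoux-Rauzy word over $\Aa$, and let $\rho$ be a morphism from $\Aa^*$ onto a finite group $G$ of order $N$. Every factor $w$ of $u$ has a frequency $\freq(w)>0$, and
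\[
\Bigl|\mathcal N(w,g,I)-\frac{\freq(w)}N\,n\Bigr|\le2\,\theta^{\,T(r)-|w|}\,n+4|s_r|
\]
for all $g\in G$, all $r\in\Nn$ and all intervals $I$ of $n$ integers. In particular, $\mathcal N(w,g,I)/n$ tends to $\freq(w)/N$ as $n\to\infty$, uniformly in $I$.
\end{theorem}

\begin{proof}
Put $\ell=|w|$ and $y=\Pre_\ell c$. Every block of level $\ell$ starts with $y$: for $\ell\ge1$ it starts with $s_{\ell-1}$, a prefix of $c$ of length at least $\ell$. For $h\in G$ and a concatenation $W$ of blocks of level $\ell$, let
\[
\sigma(h,W)=\#\{0\le j<|W|\mid w\text{ occurs at }j\text{ in }Wy\text{ and }h\rho(\Pre_jW)=1_G\}.
\]
If $W'$ is another such concatenation, then $W'y$ starts with $y$. Hence
\[
\sigma(h,WW')=\sigma(h,W)+\sigma(h\rho(W),W').
\]
Together with~\eqref{blocks}, this shows that the functions
\[
x_r(h,a)=\sigma(h,W_{r,a})/|W_{r,a}|,\qquad r\ge\ell,
\]
form a system of averages with values in $[0,1]$. Repeated use of Proposition~\ref{contract} gives
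\[
\osc x_r\le(1-\delta^{4N})^{\lfloor(T(r)-T(\ell))/(3N)\rfloor}\le2\,\theta^{\,T(r)-\ell}.
\]
So the intervals $[\min x_r,\max x_r]$ shrink to a point $x_*\in[0,1]$.

Let $I=[i,i+n)$ and $r\ge\ell$. The factor of $u$ of length $n+\ell$ starting at $i$ occurs in $c$ at some position $i'$. Put $h=g^{-1}\rho(\Pre_iu)\rho(\Pre_{i'}c)^{-1}$. Then $\mathcal N(w,g,I)$ is the number of $j\in I'=[i',i'+n)$ such that $w$ occurs at $j$ in $c$ and $h\rho(\Pre_jc)=1_G$.

Decompose $c$ into blocks of level $r$. Each of them is followed by $y$. So a block $W_{r,a}$ that starts at position $p$ and lies within $I'$ contributes exactly $|W_{r,a}|\,x_r(h\rho(\Pre_pc),a)$ to this number. The other positions of $I'$ belong to at most two blocks, so there are at most $4|s_r|$ of them by Lemma~\ref{lengths}. Therefore
\[
|\mathcal N(w,g,I)-x_*n|\le n\osc x_r+4|s_r|\le2\,\theta^{\,T(r)-\ell}\,n+4|s_r| .
\]
For $r<\ell$ the last expression exceeds $n$, so the resulting bound holds trivially.

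Letting first $n$ and then $r$ tend to infinity, we see that $\mathcal N(w,g,I)/n\to x_*$ uniformly. The number $x_*$ does not depend on $g$. Summing over $g$ shows that $w$ has frequency $Nx_*$. Finally, $w$ is a factor of $s_r$ for large $r$, and hence of every block of level $r+1$. So its frequency is positive.
\end{proof}

\begin{corollary}\label{parikh}
Let $w$ be a factor of an Arnoux-Rauzy word, let $m\ge1$ and let $\vv v\in\zz_m^d$. Among any $n$ consecutive positions $j$, the number of occurrences of $w$ with $\vv v(j)\equiv\vv v\pmod m$ is
\[
\frac{\freq(w)}{m^d}\,n+o(n).
\]
If every factor of length $R$ of the directive sequence contains all letters, the error is $O(n^{1-\epsilon})$, where $\epsilon>0$ depends only on $R$ and $m^d$.
\end{corollary}

\begin{proof}
Take for $\rho$ the Parikh vector modulo $m$. Under the additional hypothesis, $k_r<R$ and each round has at most $R$ terms. So $T(r)\ge\lfloor r/R\rfloor$, and $|s_r|\le(R+1)^r$ by~\eqref{blocks} and Lemma~\ref{lengths}. Now choose $r=\lfloor\log n/(2\log(R+1))\rfloor$.
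\end{proof}

The WELLDOC property of Arnoux-Rauzy words, proved in~\cite{BBDHP}, is the statement that these sets of occurrences are nonempty.

\begin{remark}
Let $\Omega$ be an Arnoux-Rauzy shift with shift map $\mathcal S$. Consider the skew product $(h,u)\mapsto(h\rho(u_0),\mathcal Su)$ on $G\times\Omega$. By Theorem~\ref{AR}, every orbit visits the cylinder $\{g\}\times[w]$ with frequency $\freq(w)/N$. So every invariant probability measure gives this mass to the cylinder, and the skew product is uniquely ergodic. This does not extend to all minimal dendric shifts. They include the codings of regular interval exchanges, which need not be uniquely ergodic~\cite{Keane}.
\end{remark}

\section{Statistical Properties of PRNGs}\label{stat}

Let $X^0,\dots,X^{d-1}$ be periodic PRNGs. For a tuple $B$, let $\nu_a(B)$ be its frequency in $X^a$; the empty tuple has frequency $1$. If $B$ is a $t$-tuple and $w$ is a word of length $t$, let $B^{w,a}$ consist of the entries of $B$ at the places where $w$ has the letter $a$.

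\begin{theorem}\label{tuples}
Let $Z$ be the shuffle of the $X^a$ along an Arnoux-Rauzy word $u$. Every $t$-tuple $B$ has a frequency in $Z$, equal to
\[
\sum_w\freq(w)\prod_{a\in\Aa}\nu_a(B^{w,a}),
\]
where $w$ ranges over the factors of $u$ of length $t$. In particular, this frequency does not depend on the points of their cycles at which the generators are started.
\end{theorem}

\begin{proof}
Let $m$ be a common period of the $X^a$, and suppose that $w$ occurs at $n$. The $t$-tuple of $Z$ at $n$ equals $B$ if and only if, for each $a$, the tuple $B^{w,a}$ occurs in $X^a$ at $v_a(n)$. This holds for exactly $m^d\prod_a\nu_a(B^{w,a})$ values of $\vv v(n)\bmod m$. By Corollary~\ref{parikh}, each of them occurs together with $w$ with frequency $\freq(w)/m^d$.
\end{proof}

A PRNG with output $M$ is \emph{$k$-distributed} if every element of $M^k$ occurs in it with frequency $|M|^{-k}$. The next statement shows that shuffling raises this dimension.

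\begin{corollary}
In Theorem~\ref{tuples}, let all $X^a$ be $k$-distributed with output $M$. If no factor of $u$ of length $t$ contains a letter more than $k$ times, then $Z$ is $t$-distributed. For a Sturmian word whose more frequent letter has frequency $\alpha$, one can take $t=\lfloor k/\alpha\rfloor$.
\end{corollary}

\begin{proof}
Each $B^{w,a}$ has length at most $k$, so each product in Theorem~\ref{tuples} equals $|M|^{-t}$. The frequencies of the factors of length $t$ sum to $1$. In a Sturmian word, a letter of frequency $\alpha$ occurs at most $\lceil t\alpha\rceil$ times in a factor of length $t$, see~\cite[Chapter~2]{Lo}.
\end{proof}

For the Fibonacci word, the dimension thus grows from $k$ to at least $\lfloor k(1+\sqrt5)/2\rfloor$. These are statements about limits. They do not by themselves explain the tests in~\cite{BBDHP}, which use samples shorter than the periods of the generators.

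\section{Open problems and future research}\label{open}

Theorem~\ref{graph} involves infinitely many graphs, and Theorem~\ref{morph} gives only a sufficient condition. Is it decidable whether the fixed point of a given morphism is lattice-free, or whether it has well distributed prefixes? On the quantitative side, our constant $\theta$ is very close to $1$ for large groups, and its optimal dependence on $N$ remains to be found. Estimates that apply to samples shorter than the periods would have to use the arithmetic of the combined generators as well.

\begin{thebibliography}{99}

\bibitem{ArRa} P. Arnoux and G. Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France \textbf{119} (1991), 199--215.

\bibitem{BBDHP} \v{L}. Balkov\'a, M. Bucci, A. De Luca, J. Hladk\'y, and S. Puzynina, \emph{Aperiodic pseudorandom number generators based on infinite words}, Theoret. Comput. Sci. \textbf{647} (2016), 85--100; arXiv:1311.6002.

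\bibitem{tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, and G. Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. \textbf{176} (2015), 521--550.

\bibitem{BGNPP} V. Berth\'e, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin, and K. Petersen, \emph{Density of group languages in shift spaces}, arXiv:2403.17892.

\bibitem{Bos} M. Boshernitzan, \emph{A condition for unique ergodicity of minimal symbolic flows}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 425--428.

\bibitem{DL} D. Damanik and D. Lenz, \emph{Zero-measure Cantor spectrum for Schr\"odinger operators with low-complexity potentials}, J. Math. Pures Appl. \textbf{85} (2006), 671--686.

\bibitem{DP} F. Durand and D. Perrin, \emph{Dimension Groups and Dynamical Systems}, Cambridge University Press, 2022.

\bibitem{Fabre} S. Fabre, \emph{Substitutions et $\beta$-syst\`emes de num\'eration}, Theoret. Comput. Sci. \textbf{137} (1995), 219--236.

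\bibitem{GGLS} F. Gheeraert, H. Goulet-Ouellet, J. Leroy, and P. Stas, \emph{Stability properties for subgroups generated by return words}, arXiv:2410.12534.

\bibitem{GPP} L.-S. Guimond, Jan Patera, and Ji\v{r}\'i Patera, \emph{Statistical properties and implementation of aperiodic pseudorandom number generators}, Appl. Numer. Math. \textbf{46} (2003), 295--318.

\bibitem{JP} J. Justin and G. Pirillo, \emph{Episturmian words and episturmian morphisms}, Theoret. Comput. Sci. \textbf{276} (2002), 281--313.

\bibitem{Keane} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. \textbf{26} (1977), 188--196.

\bibitem{Lorenz} J. Lorenz, \emph{A stabilization theorem for dynamics of continuous opinions}, Physica A \textbf{355} (2005), 217--223.

\bibitem{Lo} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Moreau} L. Moreau, \emph{Stability of multiagent systems with time-dependent communication links}, IEEE Trans. Automat. Control \textbf{50} (2005), 169--182.

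\bibitem{NW} H. Niederreiter and A. Winterhof, \emph{Lattice structure and linear complexity of nonlinear pseudorandom numbers}, Appl. Algebra Engrg. Comm. Comput. \textbf{13} (2002), 319--326.

\bibitem{PS} S. Puzynina and V. Schavelev, \emph{WELLDOC property for words generated by morphisms}, arXiv:2603.08492.

\end{thebibliography}

\end{document}
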